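\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[all]{xy}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{coro}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{exa}[equation]{Example}

\newcommand{\Alg}{\mathbf{Alg}}
\newcommand{\dgAlg}{\mathbf{dgAlg}}
\newcommand{\dgCat}{\mathbf{dgCat}}
\newcommand{\Perf}{\operatorname{Perf}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\cofib}{\operatorname{cofib}}
\newcommand{\fib}{\operatorname{fib}}
\newcommand{\map}{\operatorname{map}}
\newcommand{\KH}{\operatorname{KH}}
\newcommand{\Mot}{\mathrm{Mot}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\kk}{{kk}}
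\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}

\title{Algebraic kk-theory as a category of noncommutative motives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Algebraic $\kk$-theory classifies homology theories of algebras, and noncommutative motives classify localizing invariants of dg categories. We determine the relation between the two. Over any commutative ring $\ell$, restriction is an equivalence from the homotopy invariant, truncating localizing invariants that satisfy d\'evissage to the excisive, homotopy invariant and Morita invariant homology theories of algebras. Over a field, d\'evissage means that coconnective dg algebras with $\rH^0=\ell$ cannot be told apart from $\ell$, and the theorem identifies the $\kk$-theory of Corti\~nas and Thom, on algebras of countable dimension, with a category of motives of dg categories. The main step is a noncommutative version of Jouanolou's trick. It also shows that the localizing motives of Blumberg, Gepner and Tabuada are generated by ordinary algebras together with these coconnective dg algebras.
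\end{abstract}

\maketitle

\section{Introduction}
Higson \cite{higson} showed that Kasparov's $KK$-theory is determined by a universal property. Two algebraic theories are built on the same principle. The first is the $\kk$-theory of Corti\~nas and Thom \cite{cortho}, which receives the universal excisive, homotopy invariant and $M_\infty$-stable functor on algebras over a commutative ring $\ell$; see also \cite{garkuni}. Ellis and Rodr\'iguez Cirone \cite{erc} proved that inverting the $\kk$-equivalences of algebras produces a stable $\infty$-category $\kk_\infty$ with homotopy category $\kk$. The second is the theory of noncommutative motives \cite{bgt,tab}, where algebras are replaced by dg categories and excision is replaced by localization sequences. A recent account of the parallels between bivariant $K$-theory and motives is \cite{mn}.

One can pass from the second theory to the first. A localizing invariant is \emph{truncating} if it does not distinguish a connective dg algebra from its $\rH^0$, and Land and Tamme \cite{lt} proved that such invariants satisfy excision. A homotopy invariant truncating invariant therefore restricts to a homology theory of algebras. We ask which homology theories arise in this way, and how much of the invariant the restriction remembers. Similar questions for additive $\infty$-categories are raised in \cite{lls}.

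Dg categories are much more general than algebras. Efimov \cite[Theorem 7.1]{efimov} and Levy and Sosnilo \cite[Theorem 7.11]{ls} showed that localizing motives are not generated by the motives of connective rings. The example in \cite{ls} is the algebra of rational cochains on $S^2$, which has the form $\ell\oplus I$ with $I$ in positive degrees. We prove that dg algebras of this form are the only obstruction. Say that a localizing invariant $H$ \emph{satisfies d\'evissage} if $H(\ell)\to H(\ell\oplus I)$ is an equivalence for every nonunital dg algebra $I$ that is concentrated in degrees $\geq 1$ and cofibrant as a complex. Over a regular noetherian ring, $K$-theory and homotopy $K$-theory have this property by a theorem of Burklund and Levy \cite{bl}; see \cite{efimovheart} for general d\'evissage theorems for $\KH$.

\begin{thm}[Theorem \ref{thm:main}]\label{thm:intromain}
Let $\ell$ be a commutative ring and let $\cT$ be a stable $\infty$-category. Restriction to algebras is an equivalence between the $\infty$-categories of:
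\begin{itemize}
\item localizing invariants $\dgCat\to\cT$ that are homotopy invariant, truncating and satisfy d\'evissage;
\item functors $\Alg\to\cT$ that are excisive, homotopy invariant and Morita invariant.
\end{itemize}
\end{thm}

Here excision refers to all extensions, and Morita invariance means that the inclusion $eAe\subset AeA$ is inverted for every idempotent $e\in A$. Every such theory of algebras thus has a canonical value on schemes, on stacks and on categories of matrix factorizations, and it is invariant under derived equivalences.

Write $U:\dgCat\to\cM$ for the universal invariant of the first kind. When $\ell$ is a field, call an algebra or a dg category \emph{countable} if it has countably many objects and countable dimension.

\begin{thm}[Theorem \ref{thm:kk}]
Let $\ell$ be a field. The full subcategory of $\kk_\infty$ spanned by the countable algebras is equivalent to the stable subcategory of $\cM$ generated by the countable dg categories. In particular, every countable dg category has the motive of an ordinary, not necessarily unital, algebra, which is unique up to isomorphism in $\kk$ among countable algebras.
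\end{thm}

The last assertion is a counterpart of Jouanolou's trick, which replaces a quasi-projective variety by an affine one. No smoothness or boundedness is assumed; the dg category may be $2$-periodic.

Both theorems come from an explicit formula. To a dg category $\cA$ we attach a functor $R\cA\to G\cA$ between \emph{ordinary} linear categories. The modules over $R\cA$ are the dg $\cA$-modules, and the modules over $G\cA$ are the graded modules over the underlying graded category. The extension of a homology theory $h$ is given on semi-free dg categories by
\[\cA\longmapsto\cofib\bigl(h(R\cA)\to h(G\cA)\bigr).\]
In Section \ref{sec:ext} we show that this is a localizing invariant. In Section \ref{sec:cone} we show that d\'evissage forces the formula. That argument does not use truncation, and it also applies to invariants that are not homotopy invariant.

\begin{thm}[Theorem \ref{thm:cone} and Corollary \ref{coro:gen}]
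Let $H$ be a localizing invariant that preserves filtered colimits and satisfies d\'evissage. For every semi-free dg category $\cA$ with set of objects $X$ there is a fiber sequence
\[H(R\cA)\longrightarrow\bigoplus_{X\times\Z}H(\ell)\longrightarrow H(\cA).\]
Moreover, in the category $\Mot^{\mathrm{loc}}_\ell$ of localizing motives, the motive of every dg category lies in the thick subcategory generated by the ordinary unital algebras and the dg algebras $\ell\oplus I$ as above.
\end{thm}

D\'evissage cannot be omitted from Theorem \ref{thm:intromain} in general (Example \ref{exa:sharp}). Without it, $\cM$ is one piece of a semi-orthogonal decomposition whose other piece is generated by the reduced motives of the algebras $\ell\oplus I$ (Proposition \ref{prop:sod}).

Several ingredients are borrowed. The ring obtained from a dg algebra by adjoining its differential is classical. It underlies Positselski's derived categories of the second kind \cite{pos}, and the cofiber above plays the role of Hochschild homology of the second kind \cite{pp}. The treatment of cell attachments adapts the method of Land and Tamme \cite{lt,ltpush}, which Burklund and Levy \cite{bl} combined with d\'evissage to study free products. The presentation of a dg category as a quotient of a directed one follows the idea of Efimov's resolutions \cite{efimov}.

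\section{Preliminaries}
We fix a commutative unital ring $\ell$ and a stable $\infty$-category $\cT$. Complexes are graded cohomologically. We write $\Alg$ and $\dgAlg$ for the categories of not necessarily unital algebras and dg algebras over $\ell$, and $A^+$ for the unitalization of $A$. Idempotents in dg algebras are closed of degree $0$. A \emph{weight grading} is an additional algebra grading that is preserved by the differential.

\subsection{Homology theories}
\begin{defi}\label{defi:ht}
A \emph{homology theory} on $\Alg$, or on $\dgAlg$, is a functor $h$ to $\cT$ such that:
\begin{enumerate}
\item[$(H_1)$] $h(0)=0$ and $h$ sends short exact sequences to fiber sequences;
\item[$(H_2)$] $h(A)\to h(A[t])$ is an equivalence for every $A$;
\item[$(H_3)$] $h(eAe)\to h(AeA)$ is an equivalence for every idempotent $e\in A$.
\end{enumerate}
\end{defi}

\begin{lem}\label{lem:basic}
Let $h$ be a homology theory.
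\begin{enumerate}
\item\label{item:weight} If $A=\bigoplus A_w$ is weight graded, with all weights $\geq 0$ or all weights $\leq 0$, then $h(A_0)\simeq h(A)$. If $A$ is nilpotent, then $h(A)=0$.
\item\label{item:mult} If $A$ is an ideal of $A'$ and $e\in A'$ is idempotent, then $h$ inverts the inclusion $eAe\subset Ae+eA+AeA$.
\item\label{item:mat} For every set $X$, $h$ inverts the corner inclusions $A\to M_XA$ into finitely supported matrices.
\end{enumerate}
\end{lem}
\begin{proof}
For \eqref{item:weight} use the homotopy that multiplies $A_w$ by $t^{|w|}$. A square-zero algebra can be placed in weight $1$, and the nilpotent case follows from $(H_1)$. For \eqref{item:mult} apply $(H_3)$ to the semidirect product $A\rtimes\ell e$ and take fibers over $h(\ell)$. For unital $A$, \eqref{item:mat} is a case of $(H_3)$; in general apply this to $A^+$ and $\ell$.
\end{proof}

\subsection{Dg categories}\label{sec:dg}
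Our general reference is \cite{keller}. We write $\dgCat$ for the ordinary category of small dg categories and $\cA(x,y)$ for the complex of morphisms $x\to y$. Modules are right modules. A \emph{linear category} is a dg category concentrated in degree $0$. The \emph{discrete} category $\ell X$ has set of objects $X$ and only scalar endomorphisms as nonzero morphisms.

A \emph{cell attachment} $\cA\subset\cA\langle v_i\rangle$ freely adjoins a family of homogeneous morphisms $v_i$ whose differentials are given cycles of $\cA$. A dg category is \emph{semi-free} if it is obtained from a discrete one by a well-ordered sequence of cell attachments. The small object argument gives a functorial semi-free resolution $Q\cA\to\cA$ that is the identity on objects; the functor $Q$ preserves filtered colimits. The dg categories with a fixed set of objects form a model category \cite[Proposition 6.3]{ss}. Its weak equivalences are the quasi-isomorphisms, its cofibrant objects are the retracts of semi-free ones, and its trivial cofibrations are the retracts of free extensions $\cA\subset\cA\langle v_i,dv_i\rangle$.

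A complex is \emph{semi-free} if it has a well-ordered homogeneous basis such that the differential of each basis element is a combination of earlier ones. It is \emph{cofibrant} if it is a retract of a semi-free complex or, equivalently, a homotopically projective complex of projective modules. If $V$ is cofibrant, then so is the subcomplex $V^{\geq0}$ of elements of degree $\geq 0$, because $V/V^{\geq 0}$ is a bounded above complex of projectives.

\begin{lem}\label{lem:semifree}
Let $\cA$ be a semi-free dg category. Then the complexes $\cA(x,y)$ and the full dg subcategories of $\cA$ are semi-free.
\end{lem}
\begin{proof}
Well-order the generators so that each $dv$ involves only generators preceding $v$. Compare two words by listing their letters in decreasing order and comparing the lists lexicographically. These lists form a well-ordered set. The differential of a word is a combination of strictly smaller words, and a subword is never larger than the word. This gives the first claim. A full subcategory $\cB$ is freely generated, as a graded category, by the nonempty words that begin and end in $\cB$ and do not visit $\cB$ in between. The same order shows that it is semi-free.
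\end{proof}

For $\cB\subset\cA$ as in the lemma, the Drinfeld quotient is $\cA/\cB=\cA\langle\tau_b\rangle_{b\in\cB}$, where $d\tau_b=1_b$. It fits into a square
\begin{equation}\label{eq:drinfeld}\begin{gathered}\xymatrix{\cB\ar[r]\ar[d]&\cA\ar[d]\\ \cB/\cB\ar[r]&\cA/\cB}\end{gathered}\end{equation}
whose rows are inclusions of full subcategories and in which $\cB/\cB$ is acyclic. By \cite{drinfeld}, these squares represent, up to Morita equivalence, all exact sequences of dg categories. We will recognize exact sequences by the following standard criterion.

\begin{lem}\label{lem:quot}
Let $f:\cC\to\cC'$ be a dg functor that is surjective on objects, and let $\Sigma$ be a set of perfect $\cC$-modules that are killed by $f_!$. Let $Y$ be a set of objects that, together with $\Sigma$, generates $\Perf\cC$. Suppose that the cone of $\cC(-,y)\to\cC'(f-,fy)$ lies in the localizing subcategory generated by $\Sigma$ for every $y\in Y$. Then $\langle\Sigma\rangle\to\Perf\cC\to\Perf\cC'$ is exact.
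\end{lem}
\begin{proof}
Both $f_!$ and restriction $f^*$ preserve sums. Hence the cone of $M\to f^*f_!M$ lies in $\operatorname{Loc}(\Sigma)$ for every $M\in D(\cC)$. Since $f^*$ takes values in $\Sigma^\perp$, the functor $D(\cC)/\operatorname{Loc}(\Sigma)\to D(\cC')$ is fully faithful. Its image contains generators, so it is an equivalence. Now pass to compact objects \cite{neeman}.
\end{proof}

\subsection{Evaluating a homology theory on categories}\label{sec:cats}
The total algebra $|\cA|=\bigoplus_{x,y}\cA(x,y)$ is functorial only for dg functors that are injective on objects. We use the remedy of Joachim \cite{joachim}; see also \cite{ce}. For a dg algebra $E$, let $PE$ be the dg category whose objects are the idempotents of $E$, with $PE(e,f)=fEe$. The functor $P$ has a left adjoint $\fA$. The dg algebra $\fA\cA$ is generated by the complex $|\cA|$, subject to $g\cdot f=g\circ f$ for composable $f$ and $g$. There is a canonical map $\pi:\fA\cA\to|\cA|$.

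\begin{lem}[cf. \cite{joachim,ce}]\label{lem:pi}
Every homology theory inverts $\pi$.
\end{lem}
\begin{proof}
Let $X$ be the set of objects together with an extra point $*$. For an object $x$, consider the column vectors
\[v_x=(1-t^2)e_*+(2t-t^3)e_x,\qquad w_x=(1-t^2)e_*+te_x.\]
They satisfy $w_x^Tv_x=1$. Sending $f\in\cA(x,y)$ to $v_yw_x^T\otimes f$ therefore defines a homomorphism $B\to M_XB[t]$, both for $B=\fA\cA$ and for $B=|\cA|$. Define $\beta:|\cA|\to M_X\fA\cA$ by $\beta(f)=e_{yx}\otimes f$. The two homotopies connect $\beta\pi$ and $M_X(\pi)\beta$ to corner inclusions. So $h(\beta)$ is invertible, and hence so is $h(\pi)$.
\end{proof}

We put $h(\cA):=h(\fA\cA)$, where $\cA$ is assumed linear if $h$ is only defined on $\Alg$. This is functorial for all dg functors, and for those that are injective on objects we may compute it as $h(|\cA|)$. Let $\cB\subset\cA$ be a full subcategory and let $(\cB)$ be the ideal generated by its objects. Lemma \ref{lem:basic} \eqref{item:mult}, with $e=\sum_{b\in\cB}1_b$, gives a fiber sequence
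\begin{equation}\label{eq:corner}h(|\cB|)\longrightarrow h(|\cA|)\longrightarrow h(|\cA|/(\cB)).\end{equation}
In particular $h(\cB)\simeq h(\cA)$ if every object of $\cA$ is a retract of a finite sum of objects of $\cB$. This applies to the inclusion of a linear category $\cC$ into its additive envelope $\cC_\oplus$.

\begin{lem}\label{lem:add}
Let $f,g:\cC\to\cC'$ be linear functors, with $\cC'$ additive. If $f\cong g$ then $h(f)\simeq h(g)$. In any case $h(f\oplus g)\simeq h(f)+h(g)$.
\end{lem}
\begin{proof}
An isomorphism $f\cong g$ defines a functor on the category obtained from $\cC$ by doubling every object. The two inclusions of $\cC$ into that category are inverted by $h$ and have a common retraction, so they induce the same map. For the second claim, factor $f\oplus g$ through the diagonal $\cC\to(\cC\sqcup\cC)_\oplus$. The value of $h$ on the target is $h(\cC)\oplus h(\cC)$, and both projections of the diagonal are the identity.
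\end{proof}

\subsection{Localizing invariants}
A \emph{localizing invariant} is a functor $H:\dgCat\to\cT$ that inverts Morita equivalences, vanishes on acyclic dg categories and sends the squares \eqref{eq:drinfeld} to cartesian squares. By \cite{cohn}, this is the same as a localizing invariant of $\ell$-linear stable $\infty$-categories. We do not require $H$ to preserve filtered colimits; if it does, we call it \emph{finitary}.

\begin{defi}
A dg algebra $I$ is \emph{positive} if it is concentrated in degrees $\geq1$ and cofibrant as a complex. A localizing invariant $H$:
\begin{itemize}
\item is \emph{homotopy invariant} if it inverts $\cA\to\cA[t]$ for every dg category $\cA$;
\item is \emph{truncating} if it inverts $E\to\rH^0E$ for every unital dg algebra $E$ concentrated in degrees $\leq0$;
\item \emph{satisfies d\'evissage} if it inverts $\ell\to I^+$ for every positive $I$.
\end{itemize}
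\end{defi}

\begin{exa}
Let $\ell$ be a field, and let $E$ be a unital dg algebra with $\rH^{<0}E=0$ and $\rH^0E=\ell$. Then $E$ is quasi-isomorphic to $I^+$, where $I$ is the sum of $E^{\geq2}$ and a complement of $dE^0$ in $E^1$. So d\'evissage says that $H(\ell)\simeq H(E)$ for all such $E$.

Let $\ell$ be regular noetherian. By \cite[Theorem 1.1 and Section 3.3]{bl}, the map $\ell[t_1,\dots,t_n]\to I^+[t_1,\dots,t_n]$ induces an equivalence on nonconnective $K$-theory for positive $I$. Hence $K$ and $\KH$ satisfy d\'evissage.
\end{exa}

\section{Extending homology theories to dg categories}\label{sec:ext}
In this section $h:\Alg\to\cT$ is a homology theory. We first extend it to a homology theory $\check h$ of dg algebras, which need not invert quasi-isomorphisms. We then show that the derived functor of $\check h$ is a localizing invariant.

\subsection{Spheres and discs}
For $n\in\Z$, let $S_n$ be the complex $\ell$ placed in degree $n$, and let $D_n$ be the complex with basis $s_n,ds_n$, where $|s_n|=n$. There is a degreewise split exact sequence
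\begin{equation}\label{eq:SD}0\to S_{n+1}\to D_n\to S_n\to0.\end{equation}
Write $i_n:S_n\to D_n$ for its graded splitting. Let $\cW$ be the full dg subcategory of complexes spanned by all the $S_n$ and $D_n$, and let $\cW_S$ and $\cW_D$ be the full subcategories of spheres and of discs.

\begin{defi}
For a dg category $\cA$, define linear categories
\[R\cA=Z^0(\cA\otimes\cW_D),\qquad G\cA=(\cA\otimes\cW)^0,\qquad G_S\cA=(\cA\otimes\cW_S)^0.\]
Here $Z^0$ denotes closed morphisms of degree $0$ and $(-)^0$ denotes all morphisms of degree $0$. Thus $R\cA\subset G\cA\supset G_S\cA$. For a dg algebra $E$ we define algebras $RE$, $GE$ and $G_SE$ by the same formulas, using $|\cW_D|$, $|\cW|$ and $|\cW_S|$. Note that $R|\cA|=|R\cA|$, and likewise for $G$ and $G_S$.
\end{defi}

In $G\cA$ every disc is a sum of two spheres. By \eqref{eq:corner}, $h$ inverts $G_SE\subset GE$ for unital $E$, and then for all $E$ by $(H_1)$.

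For any complex $V$, composition with $i_n$ identifies chain maps $D_n\to V$ with graded maps $S_n\to V$ of degree $0$. Give weight $w=n-m$ to the components from $n$ to $m$. It follows that these components are
\begin{equation}\label{eq:components}G_SE(n,m)\cong E^w,\qquad RE(n,m)\cong E^w\oplus E^{w-1}.\end{equation}
More precisely, for $a\in G_SE(n,m)$ there is a unique $\tilde a\in RE(n,m)$ with $\tilde a\,i_n=i_ma$, and $a\mapsto\tilde a$ is multiplicative. Let $\delta:D_{m+1}\to D_m$ be the chain map $s_{m+1}\mapsto ds_m$. Then every element of $RE(n,m)$ is uniquely of the form $\tilde a+\delta\tilde b$.

\subsection{A homology theory of dg algebras}
Put
\[\check h(E):=\cofib\bigl(h(RE)\to h(GE)\bigr).\]

\begin{lem}\label{lem:check}
The functors $hR$, $hG$ and $\check h$ are homology theories on $\dgAlg$.
\end{lem}
\begin{proof}
The functors $R$ and $G$ are exact and commute with $(-)[t]$; for $R$ this follows from \eqref{eq:components}. This gives $(H_1)$ and $(H_2)$. An idempotent $e\in E$ acts on $RE$ as a multiplier, and $R(eEe)=e(RE)e$. The algebra $R(EeE)$ is spanned by the elements $\tilde ae\tilde b$ and $(\delta\tilde a)e\tilde b$, so it is the ideal of $RE$ generated by $e$. Now $(H_3)$ follows from Lemma \ref{lem:basic} \eqref{item:mult}. The same argument applies to $G_S$, and hence to $G$.
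\end{proof}

\begin{lem}\label{lem:vanish}
We have $\check h(E)=0$ in each of the following cases:
\begin{enumerate}
\item\label{item:pos} $E$ is concentrated in degrees $\geq1$;
\item\label{item:neg} $E$ is concentrated in degrees $\leq0$ and $\rH^0E=0$.
\end{enumerate}
\end{lem}
\begin{proof}
In case \eqref{item:pos}, both $RE$ and $G_SE$ have weights $\geq1$ by \eqref{eq:components}, and Lemma \ref{lem:basic} \eqref{item:weight} applies.

For \eqref{item:neg}, suppose first that $E$ is concentrated in degrees $\leq-1$. Then $G_SE$ has weights $\leq-1$ and $RE$ has weights $\leq0$. The part of $RE$ of weight $0$ is contained in $\bigoplus_nE^{-1}\otimes\cW(D_n,D_n)^1$. It has square zero because $\cW(D_n,D_n)^2=0$. So $\check h(E)=0$.

In general, this applies to the dg ideal $E^{\leq-2}\oplus Z^{-1}E$. The quotient of $E$ by this ideal is $B\otimes L$, where $B=E^0$ and $L=\ell[\tau]/(\tau^2)$ with $|\tau|=-1$ and $d\tau=1$. It remains to treat $E=B\otimes L$, and by $(H_1)$ we may take $B$ unital. In the linear category $Z^0(E\otimes\cW)$, the sequence \eqref{eq:SD} is split by $d(\tau\otimes i_n)$. Hence $D_n\cong S_n\oplus S_{n+1}$ there, and by \eqref{eq:corner} the functor $h$ inverts both inclusions
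\[RE\subset Z^0(E\otimes\cW)\supset Z^0(E\otimes\cW_S).\]
So it suffices to see that $h$ inverts $Z^0(E\otimes\cW_S)\subset G_SE$. This is the inclusion of the part of weight $0$ into an algebra with weights $0$ and $-1$.
\end{proof}

\begin{lem}\label{lem:agree}
For $A\in\Alg$, the homomorphism $A\to GA$, $a\mapsto a\otimes1_{S_0}$, induces a natural equivalence $h(A)\simeq\check h(A)$.
\end{lem}
\begin{proof}
We may assume that $A$ is unital. For a set $X$ put $AX=A\otimes\ell X$. A homomorphism of monoids $\N^{(X)}\to\N^{(Y)}$ determines a functor $AX\to(AY)_\oplus$ up to isomorphism. By Lemma \ref{lem:add}, taking differences extends $X\mapsto h(AX)$ to an additive functor from free abelian groups to the homotopy category of $\cT$.

Now $G_SA=A\Z$, while $RA$ has weights $0$ and $1$, and its part of weight $0$ is $A\Z$. In $GA$ we have $D_n\cong S_n\oplus S_{n+1}$. The map $h(A)\oplus h(RA)\to h(GA)$ is therefore induced by the homomorphism
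\[\Z\oplus\Z^{(\Z)}\to\Z^{(\Z)},\qquad 1\mapsto[0],\quad[n]\mapsto[n]+[n+1].\]
This homomorphism is bijective.
\end{proof}

\subsection{The derived theory}
We evaluate $\check h$ on dg categories as in Section \ref{sec:cats}, and put
\[\hat h(\cA):=\check h(Q\cA).\]

\begin{lem}\label{lem:brown}
The functor $\hat h$ inverts quasi-isomorphisms that are bijective on objects, and $\hat h(\cA)\to\check h(\cA)$ is an equivalence for cofibrant $\cA$.
\end{lem}
\begin{proof}
The algebra $|\cA\langle v_i,dv_i\rangle|$ is weight graded by the number of new letters. So $\check h$ inverts the trivial cofibrations of dg categories with a fixed set of objects. By Ken Brown's lemma it inverts all quasi-isomorphisms between cofibrant ones. Both claims follow.
\end{proof}

\begin{thm}\label{thm:ext}
The functor $\hat h:\dgCat\to\cT$ is a homotopy invariant, truncating localizing invariant that satisfies d\'evissage. For unital $A\in\Alg$, the natural maps $\hat h(A)\to\check h(A)\leftarrow h(A)$ are equivalences.
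\end{thm}
\begin{proof}
\emph{Acyclic categories.} An acyclic dg category with set of objects $X$ is quasi-isomorphic to the zero category on $X$. So is the semi-free category $\bigsqcup_X\ell\langle\tau\rangle$, where $d\tau=1$. On the latter $\check h$ vanishes by Lemma \ref{lem:vanish} \eqref{item:neg}.

\emph{Localization.} The four terms of \eqref{eq:drinfeld} are semi-free by Lemma \ref{lem:semifree}, so we may use $\check h$. By \eqref{eq:corner}, the cofibers of the rows are the values of $\check h$ on $|\cA|/(\cB)$ and on $|\cA/\cB|/(\cB)$. These two dg algebras are equal, since each $\tau_b$ lies in the ideal generated by $1_b$. So the square becomes cartesian.

\emph{Morita invariance.} Consider first a Morita equivalence that is the inclusion of a full subcategory $\cB\subset\cA$. By Lemma \ref{lem:brown} we may take $\cA$ semi-free. Then $\cA/\cB$ is acyclic, and the previous two steps apply. For a general Morita equivalence $f:\cB\to\cA$, let $\cA'$ be obtained from $\cA$ by adding a new copy of $f(b)$ for each object $b$ of $\cB$. Then $f$ factors as $\cB\to\cB'\subset\cA'\to\cA$, where $\cB'$ is the full subcategory of new objects. The first functor is inverted by Lemma \ref{lem:brown} and the second by the case already treated. The third is a retraction of $\cA\subset\cA'$, which is inverted for the same reason.

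\emph{Homotopy invariance.} It suffices to show that the evaluations at $0$ and $1$ induce the same map $\hat h(\cA[t])\to\hat h(\cA)$ for all $\cA$; one then uses the homotopy $t\mapsto st$ of $\cA[t]$. We may take $\cA$ semi-free, so that $\hat h(\cA)\simeq\check h(\cA)$. Both maps then factor through $\check h(\cA[t])$, where the evaluations agree by Lemma \ref{lem:check}.

\emph{Truncation.} Let $E$ be unital and concentrated in degrees $\leq0$. Choose a semi-free resolution $E'\to E$ concentrated in degrees $\leq0$. Lemma \ref{lem:vanish} \eqref{item:neg} applies to the kernel of $E'\to\rH^0E$. Hence the composite
\[\hat h(E)\to\hat h(\rH^0E)\to\check h(\rH^0E)\]
is an equivalence. Applying this to $\rH^0E$ in place of $E$ shows that the second map is an equivalence, and so the first is too. Together with Lemma \ref{lem:agree}, this also proves the last assertion of the theorem.

\emph{D\'evissage.} Let $I$ be positive and let $\Omega BI\to I$ be its cobar-bar resolution. The generators $[a_1|\cdots|a_n]$ have degree $1+\sum(|a_i|-1)\geq1$. Filtering them by $n$ shows that $(\Omega BI)^+$ is cofibrant, since the complexes $I^{\otimes n}$ are. Hence $\hat h(I^+)\simeq\check h((\Omega BI)^+)\simeq\check h(\ell)$ by Lemma \ref{lem:vanish} \eqref{item:pos}.
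\end{proof}

\section{Dg categories as cones of linear functors}\label{sec:cone}
In this section $H$ is a localizing invariant. We construct a natural map
\[\theta_\cA:H(\cA)\longrightarrow\check H(\cA):=\cofib\bigl(H(R\cA)\to H(G\cA)\bigr)\]
and show that d\'evissage makes it an equivalence on enough semi-free dg categories. The idea is that discarding the negative degrees of $\cA\otimes\cW$ turns a cell of any degree into cells of degree $0$. Attaching such cells to a category concentrated in degrees $\geq0$ changes its invariants by those of a positive dg algebra.

\subsection{The comparison map}
The morphisms of degree $\geq0$ form dg subcategories
\[F\cA=(\cA\otimes\cW)^{\geq0},\qquad F_S\cA=(\cA\otimes\cW_S)^{\geq0}.\]
We have $R\cA\subset F\cA$. Killing the morphisms of positive degree gives a dg functor $p:F\cA\to G\cA$ that extends the inclusion of $R\cA$.

Let $\beta_m\in\cW(S_m,S_{m+1})$ be the closed generator of degree $1$. Since \eqref{eq:SD} is degreewise split, the $F\cA$-module represented by $(y,D_m)$ is a shift of the cone of $1_y\otimes\beta_m$. In particular $F_S\cA\subset F\cA$ is a Morita equivalence, as is $G_S\cA\subset G\cA$.

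\begin{prop}\label{prop:brutal}
For every dg category $\cA$, the invariant $H$ sends the square
\[\xymatrix{R\cA\ar[r]\ar[d]&F\cA\ar[d]\\ \cA\otimes\cW_D\ar[r]&\cA\otimes\cW}\]
to a cartesian square. Thus there is a natural fiber sequence $H(R\cA)\to H(F\cA)\to H(\cA)$.
\end{prop}
\begin{proof}
The dg category $\cA\otimes\cW_D$ is acyclic, and $x\mapsto(x,S_0)$ is a Morita equivalence $\cA\to\cA\otimes\cW$. For an acyclic complex $V$ the inclusion $Z^0V\subset V^{\geq0}$ is a quasi-isomorphism. So $R\cA$ is quasi-isomorphic to the full subcategory of discs in $F\cA$.

We apply Lemma \ref{lem:quot} to $F\cA\subset\cA\otimes\cW$, taking for $\Sigma$ the discs and for $Y$ the spheres. The $F\cA$-module $N=(\cA\otimes\cW)(-,(y,S_m))$ is the union of its submodules
\[N^{\geq-k}\cong F\cA(-,(y,S_{m+k}))[k],\qquad k\geq0.\]
Up to sign, the inclusion $N^{\geq-k}\subset N^{\geq-k-1}$ is composition with $1_y\otimes\beta_{m+k}$. Its cone is a shift of a disc. Hence $N/N^{\geq0}$ lies in the localizing subcategory generated by $\Sigma$.
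\end{proof}

We define $\theta_\cA$ as the map that $p$ induces on cofibers. It is natural in $\cA$ and in $H$, and
\begin{equation}\label{eq:criterion}\theta_\cA\text{ is an equivalence}\iff H\text{ inverts }p:F_S\cA\to G_S\cA.\end{equation}

\subsection{Attaching cells}
We first extend d\'evissage to several objects. For any dg category $\cC$, let $\iota:\cC\to P(|\cC|^+)$ be the functor $x\mapsto1_x$. The ideal $|\cC|$ of $|\cC|^+$ is the direct sum of the modules $1_x|\cC|^+$. So Lemma \ref{lem:quot} gives an exact sequence $\Perf\cC\to\Perf|\cC|^+\to\Perf\ell$. The unit splits the second functor, and therefore
\begin{equation}\label{eq:split}H(|\cC|^+)\simeq H(\cC)\oplus H(\ell).\end{equation}

\begin{lem}\label{lem:many}
Suppose that $H$ satisfies d\'evissage. Let $\cC$ be a dg category with cofibrant morphism complexes, concentrated in degrees $\geq0$, whose part of degree $0$ is the discrete category $\ell X$. Then $H$ inverts $\ell X\subset\cC$.
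\end{lem}
\begin{proof}
Let $\varepsilon:\cC\to\ell X$ be the projection and let $\tilde H$ be the fiber of $H(\varepsilon)$. It is a summand of $H(\cC)$. The dg algebra $I=|\cC|^{\geq1}$ is positive. There is a dg functor $\varphi:\cC\to I^+$ that is the identity on morphisms of positive degree. Its composite with $I^+\to\ell$ factors through $\varepsilon$. By d\'evissage, $H(\varphi)$ vanishes on $\tilde H$.

Compose $\varphi$ with $I^+\subset|\cC|^+\subset P(|\cC|^+)$. The result sends $x$ to $1=1_x\oplus(1-1_x)$, and it is the direct sum of $\iota$ and a functor that factors through $\varepsilon$. So $H(\iota)$ vanishes on $\tilde H$. But $H(\iota)$ is split injective by \eqref{eq:split}. Hence $\tilde H=0$.
\end{proof}

\begin{prop}[cf. \cite{ltpush}]\label{prop:cells}
Suppose that $H$ satisfies d\'evissage. Let $\cA$ be semi-free and let $\cA\subset\cA'$ be a cell attachment. Then $H$ inverts $F_S\cA\to F_S\cA'$ and $G_S\cA\to G_S\cA'$.
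\end{prop}
\begin{proof}
Let $T$ denote either $F_S$ or $G_S$. Write $\cA'=\cA\langle v_i\rangle$, with $v_i:x_i\to y_i$ and $dv_i=z_i$. Let $\cK$ be obtained from $\cA$ by adding an object $c_i$ for each $i$, and free generators
\[u_i:c_i\to x_i,\quad v_i':c_i\to y_i,\qquad |u_i|=0,\quad |v'_i|=|v_i|,\quad du_i=0,\quad dv_i'=z_iu_i.\]
Thus $\cK(c_i,y)=\cA(x_i,y)u_i\oplus\cA(y_i,y)v_i'$ and $\cK(y,c_i)=0$ for $y\in\cA$. Define $f:\cK\to\cA'$ by $c_i\mapsto x_i$, $u_i\mapsto1$ and $v_i'\mapsto v_i$. We denote the objects of $T\cK$ by pairs $(x,n)$. Let $\cE$ be the full dg subcategory of $T\cK$-modules spanned by the cones $C_{i,n}$ of $u_i:(c_i,n)\to(x_i,n)$.

\emph{Step 1: the sequence $\Perf\cE\to\Perf T\cK\to\Perf T\cA'$ is exact.} Let $C_i$ be the cokernel of the injective map $u_i:\cK(-,c_i)\to\cK(-,x_i)$. Fix $y\in\cA$, and filter the $\cK$-module $M=\cA'(f-,y)$ as follows. For $x\in\cA$, let $M_k(x)$ be spanned by the words with at most $k$ new letters $v_i$. Put
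\[M_k(c_j)=M_k(x_j)+M_k(y_j)v_j.\]
These are dg submodules, they exhaust $M$, and $M_0=\cK(-,y)$.

Let $k\geq1$. The quotient $(M_k/M_{k-1})(x)$ has as a basis the words with exactly $k$ new letters. The quotient $(M_k/M_{k-1})(c_j)$ has as a basis the words with $k$ new letters whose rightmost letter is not $v_j$, and the words with $k+1$ new letters whose rightmost letter is $v_j$. Cutting every word just after its $k$-th new letter, counted from the left, gives an isomorphism of dg modules
\[M_k/M_{k-1}\cong\bigoplus_iY_i\otimes C_i,\qquad Y_i=(M_{k-1}/M_{k-2})(y_i)\,v_i,\]
where $M_{-1}=0$. The complexes $Y_i$ are semi-free, by the ordering of words used in Lemma \ref{lem:semifree}. So $M/M_0$ has a well-ordered filtration whose successive quotients are shifts of the $C_i$.

A $\cK$-module $N$ determines a $T\cK$-module $TN$, whose value at $(x,n)$ is the part of $N(x)\otimes\cW(S_n,S_0)$ of degree $\geq0$ if $T=F_S$, and of degree $0$ if $T=G_S$. The functor $N\mapsto TN$ is exact, preserves colimits and sends $\cK(-,y)[-m]$ to the module represented by $(y,m)$. Hence $T(C_i[-n])\simeq C_{i,n}$. Moreover, the cone of
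\[T\cK(-,(y,m))\to T\cA'(Tf-,(y,m))\]
is quasi-isomorphic to $T((M/M_0)[-m])$, which lies in the localizing subcategory generated by $\cE$. Since $Tf$ kills the objects of $\cE$, Lemma \ref{lem:quot} applies.

\emph{Step 2: $H$ inverts $\ell X\subset\cE$, where $X$ is the set of pairs $(i,n)$.} Let $C$ and $C'$ be the cones of $u:c\to x$ and $u':c'\to x'$. As a graded module,
\[\cE(C,C')=T\cK(c,c')\oplus T\cK(x,x')\oplus T\cK(c,x')[-1].\]
This is a cofibrant complex concentrated in degrees $\geq0$. The module $T\cK(c,c')^0$ is $\ell$ if $C=C'$ and zero otherwise. The module $\cE(C,C')^1$ has the direct summand $V=T\cK(x,x')^0u$, with complement $V'$ formed by $T\cK(c,c')^1$, $T\cK(x,x')^1$ and the terms that end in a letter $v_i'$. The differential followed by the projection along $V'$ maps $T\cK(x,x')^0$ isomorphically onto $V$.

Let $\cE'\subset\cE$ consist of the scalar endomorphisms in degree $0$, of $V'$ in degree $1$, and of everything in degrees $\geq2$. It is a dg subcategory for degree reasons. Each quotient $\cE(C,C')/\cE'(C,C')$ is a contractible two-term complex of free modules. Hence $\cE'\subset\cE$ is a quasi-isomorphism and $\cE'(C,C')$ is a summand of $\cE(C,C')$, so it is cofibrant. Now apply Lemma \ref{lem:many} to $\cE'$.

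\emph{Step 3.} Let $\cC\subset T\cK$ be the full subcategory of the objects $(c_i,n)$. Lemma \ref{lem:many} shows that $H$ inverts $\ell X\subset\cC$. There are no nonzero morphisms from $T\cA$ to $\cC$, so we have a fiber sequence
\[H(T\cA)\to H(T\cK)\to H(\cC).\]
The composite $\cE\to\Perf T\cK\to\Perf\cC$ sends $C_{i,n}$ to $(c_i,n)[1]$. By Step 2 it is inverted by $H$. It follows that $H(T\cA)\oplus H(\cE)\to H(T\cK)$ is an equivalence. By Step 1, so is $H(T\cA)\to H(T\cA')$.
\end{proof}

\subsection{A noncommutative Jouanolou trick}
If $H$ is not finitary, Proposition \ref{prop:cells} can only be iterated finitely many times. We therefore need semi-free models of a special form.

A \emph{level structure} on a dg category $\cC$ is a function from its objects to $\N$ such that no nonzero morphism lowers the level. Write $\cC_n$ for the full subcategory of objects of level $n$. We call $\cC$ \emph{directed} if every $\cC_n$ is discrete. We call $H$ \emph{triangular} if it inverts $\bigsqcup_n\cC_n\subset\cC$ for every level structure.

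A homotopy invariant $H$ is triangular: multiply the morphisms from level $n$ to level $m$ by $t^{m-n}$. A finitary $H$ is triangular as well, since localizing invariants are additive on finite semi-orthogonal decompositions.

\begin{lem}[cf. \cite{efimov}]\label{lem:model}
Every dg category $\cA$ is Morita equivalent to one that is obtained from a directed semi-free dg category by three cell attachments.
\end{lem}
\begin{proof}
Let $\Lambda_0$ be the directed dg category whose objects of level $n$ are the pairs $(x,n)$ with $x\in\cA$, and with $\Lambda_0((x,n),(y,m))=\cA(x,y)$ for $n<m$. Let $f:\Lambda_0\to\cA$ forget the level, and let $t_{y,m}:(y,m)\to(y,m+1)$ be given by $1_y$. The module $\cA(f-,y)$ is the colimit of the modules $\Lambda_0(-,(y,m))$ along these maps. By Lemma \ref{lem:quot}, $\Perf\cA$ is the idempotent completed quotient of $\Perf\Lambda_0$ by the cones of the $t_{y,m}$.

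Choose a semi-free resolution $\Lambda\to\Lambda_0$ all of whose generators raise the level, and lift each $t=t_{y,m}$ to a cycle of $\Lambda$. For each of them attach cells $g$, then $\alpha_1,\alpha_2$, and then $\gamma$, with
\[dg=0,\qquad d\alpha_1=gt-1,\qquad d\alpha_2=tg-1,\qquad d\gamma=t\alpha_1-\alpha_2t.\]
These formulas define Kontsevich's semi-free resolution of the free isomorphism \cite[3.7]{drinfeld}. The resulting dg category is therefore the homotopy pushout that defines the localization of $\Lambda$ at the morphisms $t_{y,m}$ \cite[Section 8.2]{toen}. Its perfect modules form the quotient described above.
\end{proof}

\begin{thm}\label{thm:cone}
Let $H$ be a localizing invariant that satisfies d\'evissage.
\begin{enumerate}
\item\label{item:tri} If $H$ is triangular, then $\theta_\cA$ is an equivalence for the semi-free dg categories $\cA$ provided by Lemma \ref{lem:model}.
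\item\label{item:fin} If $H$ is finitary, then $\theta_\cA$ is an equivalence for every semi-free $\cA$. Moreover, $H(G\cA)\simeq\bigoplus_{X\times\Z}H(\ell)$, where $X$ is the set of objects of $\cA$.
\end{enumerate}
\end{thm}
\begin{proof}
In both cases $H$ inverts the vertical functors of the square
\[\xymatrix{F_S(\ell X)\ar[r]^-p\ar[d]&G_S(\ell X)\ar[d]\\ F_S\cA\ar[r]^-p&G_S\cA.}\]
In case \eqref{item:tri}, use triangularity to pass from $\ell X$ to the directed category, and then apply Proposition \ref{prop:cells} three times. In case \eqref{item:fin}, use that proposition and transfinite induction. The category $G_S(\ell X)=\ell(X\times\Z)$ is the part of degree $0$ of $F_S(\ell X)$. So $H$ inverts the top functor by Lemma \ref{lem:many}, and \eqref{eq:criterion} applies.
\end{proof}

Let $U_{\mathrm{loc}}:\dgCat\to\Mot^{\mathrm{loc}}_\ell$ be the universal finitary localizing invariant \cite{bgt,efimov}.

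\begin{coro}\label{coro:gen}
For every dg category $\cA$, the motive $U_{\mathrm{loc}}(\cA)$ lies in the thick subcategory generated by the $U_{\mathrm{loc}}(A)$, with $A$ an ordinary unital algebra, and the $U_{\mathrm{loc}}(I^+)$, with $I$ positive.
\end{coro}
\begin{proof}
Let $H$ be the composite of $U_{\mathrm{loc}}$ with the Verdier quotient by this subcategory. It is triangular and satisfies d\'evissage. By \eqref{eq:split} it vanishes on linear categories, so $\check H=0$. By Lemma \ref{lem:model} and Theorem \ref{thm:cone} \eqref{item:tri}, $H=0$.
\end{proof}

\section{A category of motives realizing $\kk$}

\subsection{Main theorem}
Let $H$ be a homotopy invariant truncating localizing invariant. Its \emph{restriction} to $\Alg$ is
\[\Res H(A):=\fib\bigl(H(P(A^+))\to H(P\ell)\bigr)\simeq\fib\bigl(H(A^+)\to H(\ell)\bigr).\]
For unital $A$ this is $H(A)$, since $A^+\cong A\times\ell$. The functor $PA\to P\ell$ factors through the acyclic category $P0$, which gives a natural map $\eta:H(PA)\to\Res H(A)$.

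\begin{lem}\label{lem:res}
The functor $h=\Res H$ is a homology theory, and there is an equivalence $\check H(\cA)\simeq\check h(\cA)$ that is natural in $\cA$ and in $H$.
\end{lem}
\begin{proof}
Truncating invariants send Milnor squares to cartesian squares \cite[Theorem 3.3 and Remark 1.18]{lt}. This gives $(H_1)$, which reduces $(H_2)$ to the unital case.

Let $\cB$ be a full subcategory of $PA$ and let $J\subset A$ be the ideal generated by its objects. We claim that
\begin{equation}\label{eq:eta}H(\cB)\longrightarrow H(PJ)\overset{\eta}{\longrightarrow}h(J)\end{equation}
is an equivalence. The quotient of $\Perf J^+$ by $\cB$ is generated by the image of $J^+$. Compute it as a Drinfeld quotient of a semi-free resolution concentrated in degrees $\leq0$. We see that the endomorphism algebra of the generator is concentrated in degrees $\leq0$ and has $\rH^0=J^+/J=\ell$. The claim follows because $H$ is localizing and truncating.

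Applying \eqref{eq:eta} to the single object $e$, once in $eAe$ and once in $A$, proves $(H_3)$.

Finally, the natural functor $R\cA\to P(R\fA\cA)$ and $\eta$ give a natural map $H(R\cA)\to h(R\fA\cA)$. Its composite with $h(R\pi)$ is the equivalence \eqref{eq:eta} for $A=|R\cA|$. The map $h(R\pi)$ is an equivalence by Lemmas \ref{lem:pi} and \ref{lem:check}. Hence $H(R\cA)\simeq h(R\fA\cA)$. The same holds for $G$, compatibly with $R\subset G$. Now take cofibers.
\end{proof}

\begin{thm}\label{thm:main}
The functors $H\mapsto\Res H$ and $h\mapsto\hat h$ are mutually inverse equivalences between the $\infty$-category of homotopy invariant truncating localizing invariants $\dgCat\to\cT$ that satisfy d\'evissage and the $\infty$-category of homology theories $\Alg\to\cT$. If $\cT$ is cocomplete, then $H$ preserves filtered colimits if and only if $\Res H$ does.
\end{thm}
\begin{proof}
The functors are well defined by Lemma \ref{lem:res} and Theorem \ref{thm:ext}. The latter also gives equivalences
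\[\Res\hat h(A)\simeq\fib\bigl(\check h(A^+)\to\check h(\ell)\bigr)\simeq\check h(A)\simeq h(A),\]
natural in $A$ and in $h$. Conversely, put $h=\Res H$. By Lemma \ref{lem:res} we have a map
\begin{equation}\label{eq:Theta}\Theta:H(\cA)\simeq H(Q\cA)\overset{\theta}{\longrightarrow}\check H(Q\cA)\simeq\hat h(\cA),\end{equation}
natural in $\cA$ and in $H$. For semi-free $\cA$, Lemma \ref{lem:brown} identifies it with $\theta_\cA$. So it is an equivalence on the categories of Lemma \ref{lem:model}, by Theorem \ref{thm:cone} \eqref{item:tri}. Its source and target invert Morita equivalences, so it is always an equivalence.

The last assertion holds because $(-)^+$, $Q$, $\fA$, $R$ and $G$ preserve filtered colimits.
\end{proof}

\subsection{Comparison with $\kk_\infty$}
Let $U:\dgCat\to\cM$ be the universal homotopy invariant truncating localizing invariant that satisfies d\'evissage. It is constructed, in a larger universe, as a Verdier quotient of the free stable $\infty$-category on $\dgCat$. By Theorem \ref{thm:main}, the functor $u=\Res U:\Alg\to\cM$ is the universal homology theory, and
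\begin{equation}\label{eq:motive}U(\cA)\simeq\cofib\bigl(u(R|\cA|)\to u(G|\cA|)\bigr)\qquad\text{for semi-free }\cA.\end{equation}

For the rest of this subsection $\ell$ is a field, so that every extension splits linearly. Let $j:\Alg\to\kk_\infty$ be the Dwyer--Kan localization at the $\kk$-equivalences. By \cite[Theorem 1.1 and Section 5.1]{erc}, the $\infty$-category $\kk_\infty$ is stable with homotopy category $\kk$, the functor $j$ sends extensions to fiber sequences, and every fiber sequence arises from a Milnor square. A homology theory in the sense of Definition \ref{defi:ht} inverts $\kk$-equivalences, by Lemma \ref{lem:basic} \eqref{item:mat} and the universal property of $\kk$ \cite[Theorem 6.6.2]{cortho}. It therefore factors through an exact functor on $\kk_\infty$. In particular we get an exact functor
\[c:\kk_\infty\to\cM,\qquad c\circ j\simeq u.\]

\begin{thm}\label{thm:kk}
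Let $\ell$ be a field.
\begin{enumerate}
\item\label{item:ff} For a countable algebra $A$ and any algebra $B$, the functor $c$ induces an equivalence $\map_{\kk_\infty}(jA,jB)\simeq\map_\cM(uA,uB)$.
\item\label{item:es} The functor $c$ restricts to an equivalence from the full subcategory $\kk^{\,\mathrm c}_\infty$ of countable algebras onto the stable subcategory of $\cM$ generated by the countable dg categories.
\end{enumerate}
\end{thm}
\begin{proof}
The spectrum-valued functor $h_A=\map_{\kk_\infty}(jA,j-)$ satisfies $(H_1)$ and $(H_2)$. By \cite[Section 6.1]{cortho}, the groups $\pi_nh_A(B)$ are filtered colimits of sets of homotopy classes of homomorphisms $J^vA\to B\otimes C$, for algebras $C$ that do not depend on $B$. Here $JA$ is the kernel of the map from the tensor algebra onto $A$. The algebras $J^vA$ are countable, so $h_A$ preserves $\aleph_1$-filtered unions. Axiom $(H_3)$ for $h_A$ thus reduces to countable algebras, where it is Proposition \ref{prop:morita}. So $h_A$ is a homology theory.

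Let $h$ be any spectrum-valued homology theory. It factors through exact functors on $\kk_\infty$ and on $\cM$, and restriction of exact functors along $j$ or $u$ is fully faithful. By the Yoneda lemma, both $h_A$ and $\map_\cM(uA,u-)$ corepresent $h\mapsto h(A)$. The map induced by $c$ preserves the identity of $A$, so it is an equivalence. This proves \eqref{item:ff}.

The subcategory $\kk^{\,\mathrm c}_\infty$ is closed under loops, which are given by $A\mapsto(t^2-t)A[t]$. It is closed under suspensions, which are given by $A\mapsto(t-1)A[t,t^{-1}]$; see \cite[Section 7.3]{cortho}. Up to a shift, each of its morphisms is equivalent to a homomorphism $J^vA\to B\otimes C$ of countable algebras, whose fiber is a countable mapping path algebra. So $\kk^{\,\mathrm c}_\infty$ is a stable subcategory, and by \eqref{item:ff} so is its essential image. A countable dg category has a countable semi-free resolution, so this image contains its motive by \eqref{eq:motive}. Conversely, $u(A)$ is the fiber of $U(A^+)\to U(\ell)$.
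\end{proof}

\subsection{The role of d\'evissage}
We return to an arbitrary $\ell$. Let $U^\tr:\dgCat\to\cM^\tr$ be the universal homotopy invariant truncating localizing invariant. By construction, the functor $q:\cM^\tr\to\cM$ is the Verdier quotient by the objects $\cofib(U^\tr(\ell)\to U^\tr(I^+))$, with $I$ positive. The homology theory $\Res U^\tr$ determines an exact functor $i:\cM\to\cM^\tr$, and $qi\simeq\id$.

\begin{prop}\label{prop:sod}
The functor $i$ is fully faithful and right adjoint to $q$. Hence $\cM^\tr$ has a semi-orthogonal decomposition into $\cM$ and the kernel of $q$.
\end{prop}
\begin{proof}
The construction of \eqref{eq:Theta} does not use d\'evissage. For $H=U^\tr$ it gives a natural map $\Theta:\id\to iq$, and $q\Theta$ is an equivalence by Theorem \ref{thm:main}.

Let $A$ be an ordinary unital algebra. Theorem \ref{thm:ext} identifies $\Theta$ at $U^\tr(A)$ with $\theta_A$. The differential of $F_SA$ is zero, so multiplication by $t^n$ in degree $n$ shows that $F_SA\to G_SA$ is a homotopy equivalence. By \eqref{eq:criterion}, $\theta_A$ is an equivalence. By \eqref{eq:motive}, the image of $i$ lies in the stable subcategory generated by these objects $U^\tr(A)$. So $\Theta i$ is an equivalence.

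By \cite[Proposition 5.2.7.4]{htt}, $iq$ is a localization functor. The functors $i$ and $q$ restrict to inverse equivalences between $\cM$ and its essential image.
\end{proof}

\begin{exa}\label{exa:sharp}
The kernel of $q$ is nonzero for $\ell=\Q[x]$. Efimov \cite{efimov} proves that $\Mot^{\mathrm{loc}}_\ell$ is rigid, that its $\mathbb A^1$-localization is smashing, and that the universal finitary homotopy invariant localizing invariant is not truncating for this $\ell$. So there is a dg algebra $E$ in degrees $\leq0$ such that the fiber $M$ of the map of $\mathbb A^1$-local motives induced by $E\to\rH^0E$ is nonzero. A rigid category is self-dual through the pairing $\map(1,-\otimes-)$. Hence the functor
\[H(\cA)=\map(1,M\otimes U_{\mathrm{loc}}(\cA))\simeq\fib\bigl(\KH(E\otimes^L\cA)\to\KH(\rH^0E\otimes^L\cA)\bigr)\]
is nonzero. It is a finitary homotopy invariant localizing invariant. Since $\KH$ is truncating \cite{lt}, $H$ vanishes on all dg algebras in degrees $\leq0$. Thus $H$ is truncating and $\Res H=0$.
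\end{exa}

\begin{rem}
We do not know whether such an example exists over a field of characteristic zero, that is, whether d\'evissage is automatic there for finitary, homotopy invariant and truncating invariants.
\end{rem}

\appendix
\section{Morita invariance of $\kk$}
The following is an algebraic form of the usual stabilization argument. We include a proof because no projectivity is assumed.

\begin{prop}\label{prop:morita}
Let $\ell$ be a field, let $B$ be a countable algebra and let $e\in B$ be idempotent. Then $eBe\subset BeB$ is a $\kk$-equivalence.
\end{prop}
\begin{proof}
Put $C=eBe$. A \emph{pairing} $V$ consists of a right $C$-module $V_r$, a left $C$-module $V_l$ and a bimodule map $\langle\,,\rangle:V_l\otimes V_r\to C$. It determines an algebra $\mathbb K(V)=V_r\otimes_CV_l$, with product $(p\otimes q)(p'\otimes q')=p\langle q,p'\rangle\otimes q'$. For the orthogonal sum $V^{(X)}$ of copies of $V$ we have $\mathbb K(V^{(X)})=M_X\mathbb K(V)$. An \emph{isometry} is a pair of module maps $(a,b)$ that preserves the pairings; it induces an algebra homomorphism. Two isometries $(a,b)$ and $(a',b')$ with orthogonal ranges induce homotopic homomorphisms, through
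\[\bigl((1-t^2)a+(2t-t^3)a',\ (1-t^2)b+tb'\bigr).\]
It follows that every isometry $V\to V^{(X)}$ with $X$ countable induces a $\kk$-equivalence. Indeed, after adding one more summand to the target, it is orthogonal to the inclusion of that summand, which induces a corner inclusion.

Choose generators $(p_i)_{i\in\N}$ of the right $C$-module $Be$ and $(q_j)_{j\in\N}$ of the left $C$-module $eB$, with $p_0=q_0=e$. Let $V_r$ and $V_l$ be free on these symbols, with $\langle q_j,p_i\rangle=\varphi_{ji}:=q_jp_i$. The kernel $N$ of the surjection $\mathbb K(V)\to BeB$ satisfies $\mathbb K(V)\,N\,\mathbb K(V)=0$. So $N$ is nilpotent, and the surjection is a $\kk$-equivalence. The symbols $p_0,q_0$ define an isometry $\iota:C\to V$. It remains to show that $\mathbb K(\iota)$ is a $\kk$-equivalence.

Let $X=\N\sqcup\N$, and write $\epsilon_i,\epsilon_i'$ and $\epsilon_i^*,\epsilon_i'^*$ for the standard dual bases of $C^{(X)}$. Define an isometry $\gamma:V\to C^{(X)}$ by
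\[p_i\mapsto\epsilon_i+\sum_{j\leq i}\epsilon_j'\varphi_{ji},\qquad q_j\mapsto\epsilon_j'^*+\sum_{i<j}\varphi_{ji}\epsilon_i^*.\]
By the first paragraph, both $\gamma\iota:C\to C^{(X)}$ and $\iota^{(X)}\gamma:V\to V^{(X)}$ induce $\kk$-equivalences. Hence $\gamma$ does, and then so does $\iota$.
\end{proof}

\end{document}
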